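# Directed polymers and the infinite quantum Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Connell showed that the geometric Pitman transform of a Brownian motion in $\mathbb R^N$ is a diffusion associated with the quantum Toda lattice. We prove a quantitative form of this theorem which is uniform in $N$ and of optimal order. It follows that every local limit as $N\to\infty$ is strongly Markov and, at positive temperature, a strong solution of the limiting stochastic differential equation. We also determine for which drifts the transform of infinitely many Brownian motions exists, and extend the theorem to that transform.

## 1. Introduction

The O'Connell–Yor polymer [14], in an environment of independent Brownian motions $W_1,\dots,W_N$, has partition function
$$Z^N_t=\int_{0<s_1<\dots<s_{N-1}<t}e^{W_N(s_1)+W_{N-1}(s_1,s_2)+\dots+W_1(s_{N-1},t)}\,ds_1\cdots ds_{N-1},$$
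where $W_i(s,t)=W_i(t)-W_i(s)$. O'Connell [13] proved that $\log Z^N$ is the first coordinate of a diffusion $\mathcal TW$ in $\mathbb R^N$, and identified the conditional law of $W(t)$ given the history of $\mathcal TW$. Chhaibi [2] extended this to all semisimple Lie algebras, and there is a discrete version [4].

These results are in finite rank. The Markov property need not survive as $N\to\infty$, because the information needed to predict the future may move into coordinates which disappear in the limit. The Gibbs property of Corwin and Hammond [3] does survive. However, it concerns finitely many coordinates at a time, and for general Gibbs states such a local property does not imply the global one [8].

For certain zero-temperature limits with explicit determinantal kernels, the Markov and strong Markov properties are proved in [10, 15], and strong solutions are constructed in [16, 17]. Lun and Warren [11] prove a Markov property for the continuum polymer in its other variable, the time of the stochastic heat equation.

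In this paper we show that the $n$ nearest coordinates on each side suffice to predict the future of a given coordinate, up to a mean square error of order $1/n$. The bound does not depend on $N$, the drift or the temperature. We use it to pass to $N=\infty$ in every regime where a limit exists, without having to identify the limit.

## 2. The quantum Toda lattice

The Hamiltonian $H=\Delta-2\sum_{i<N}e^{x_{i+1}-x_i}$ has eigenfunctions $\psi_\lambda(x)=\int e^{\Phi_\lambda(T)}\,dT$. The integral is over real arrays $(T_{k,i})_{1\le i\le k\le N}$ with $T_{N,\cdot}=x$, and
$$\Phi_\lambda(T)=\sum_{k=1}^N\lambda_k\Big(\sum_{i\le k}T_{k,i}-\sum_{i<k}T_{k-1,i}\Big)-\sum_{i\le k<N}\big(e^{T_{k,i}-T_{k+1,i}}+e^{T_{k+1,i+1}-T_{k,i}}\big).$$
These functions are symmetric in $\lambda$. For real $\nu$, let $\sigma^x_\nu$ be the probability measure $\psi_\nu(x)^{-1}e^{\Phi_\nu(T)}dT$. Put
$$(\mathcal T_i\eta)(t)=\eta(t)+\Big(\log\int_0^te^{\eta_{i+1}-\eta_i}\,ds\Big)(e_i-e_{i+1}),$$
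and $\Pi_1=\mathrm{Id}$, $\Pi_k=\mathcal T_1\cdots\mathcal T_{k-1}\Pi_{k-1}$, $\mathcal T=\Pi_N$. Let $W$ be a Brownian motion in $\mathbb R^N$ with drift $\nu$, and let $Z_{k,i}=(\Pi_kW)_i$ for $i\le k$.

**Theorem 2.1** (O'Connell [13, Theorem 3.1]).

1. $\mathcal TW$ is a diffusion with generator $\frac12\Delta+\nabla\log\psi_\nu\cdot\nabla$.
2. Given its history up to time $t$, with $\mathcal TW(t)=x$, the array $Z(t)$ has law $\sigma_\nu^x$.
3. Under the same conditioning, $e^{(\lambda,W(t))}$ has mean $\psi_{\nu+\lambda}(x)/\psi_\nu(x)$.
4. $\mathcal TW(t)$ has density $e^{-|\nu|^2t/2}\psi_\nu\vartheta_t$, for an explicit function $\vartheta_t$ independent of $\nu$.

We also use the path formula [13, Section 4]
$$S^N_n(t):=\sum_{i\le n}Z_{N,i}(t)=\log\int e^{\mathcal E_W(\phi)}d\phi,\qquad \mathcal E_W(\phi)=\sum_j\int_0^t1_{\{j\in\phi(r)\}}\,dW_j(r).\tag{2.1}$$
Here $\phi$ consists of $n$ disjoint paths which start on the levels $N-n+1,\dots,N$, make unit downward jumps, and end on the levels $1,\dots,n$. The measure $d\phi$ is Lebesgue measure on the jump times.

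## 3. The main results

For a process $X=(X_i(t))$, write $\mathcal F_t$ for its natural filtration and $X_J=(X_i)_{i\in J}$. Lipschitz constants refer to the supremum norm. Let $J$ be a finite interval of indices. An *observable* on $J\times[s,u]$ is a bounded 1-Lipschitz function of the restriction of $X$ to that set. Let $J_n$ be the set of indices within distance $n$ of $J$.

**Theorem 3.1.** Let $X=\mathcal TW$, with any $N$ and $\nu$. For every observable $G$ on $J\times[s,s+\tau]$ and every $n\ge0$,
$$E\Big[\big(E[G\mid\mathcal F_s]-E[G\mid X_{J_n}(s)]\big)^2\Big]\le\frac{\tau}{n+1}.\tag{3.1}$$
For every $n$ there is an example, with $\nu=0$ and $J=\{1\}$, in which the left side exceeds $\tau/(5000(n+1))$.

Now let $W^m$ have arbitrary dimensions and drifts $\nu^m$. For integers $i_m$ and constants $\beta_m>0$, $t_m$, $c_m$, put
$$X^m_i(t)=\beta_m^{-1}\big[(\mathcal TW^m)_{i+i_m}(\beta_m^2t+t_m)-c_m\big].$$
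Suppose that the index sets lie in an interval $\mathbb I\subset\mathbb Z$. Suppose also that each compact subset of $\mathbb I\times I$ is eventually in the domain of $X^m$, where $I=(t_*,\infty)$ and $t_*\ge-\infty$. If $X^m$ converges in law to $X$, for uniform convergence on these compact sets, we call $X$ a *local limit*. This includes edge, bulk and zero-temperature limits.

**Theorem 3.2.** Let $X$ be a local limit.

1. $X$ is strongly Markov. That is, for each bounded measurable function $G$ of $\{X(r),r\ge u\}$ there is a Borel function $g$ such that $E[G\mid\mathcal F_{\rho+}]=g(\rho,X(\rho))$ on $\{\rho<u\}$, for every $I$-valued stopping time $\rho$ of $(\mathcal F_{t+})$.
2. Let $Y^m$ take values in a Polish space and be conditionally independent of $\{X^m(r),r\le t\}$ given $X^m(t)$. If $(X^m,Y^m)$ converges in law to $(X,Y)$, then $Y$ is conditionally independent of $\mathcal F_t$ given $X(t)$.

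Suppose in addition that $\beta_m=1$ for all $m$.

3. There are Borel functions $b_k$ and independent standard $(\mathcal F_t)$-Brownian motions $B_k$ such that
$$dX_k=dB_k+b_k(t,X(t))\,dt,\qquad k\in\mathbb I.$$
For each $t$, the drift $\partial_{k+i_m}\log\psi_{\nu^m}(\mathcal TW^m(t+t_m))$ converges to $b_k(t,X(t))$ in law, jointly with $X^m$. It converges in probability if $X^m$ does.
4. The solution is strong: for $s<u$, $X(u)$ is a measurable function of $X(s)$ and the increments of $B$ on $[s,u]$.

By Theorem 2.1(2), part (2) applies to the array and to the position of $W^m$ at the corresponding time, with any normalization.

The last result concerns the transform itself. Let $W=(W_1,W_2,\dots)$ be independent Brownian motions with arbitrary real drifts $\nu_k$, so that $Z$ is an infinite array. Consider the condition
$$\text{for some }\mu\in\mathbb R,\text{ all }\theta_k:=\mu-\nu_k\text{ are positive and }\sum_k\theta_k^{-1}<\infty.\tag{3.2}$$

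**Theorem 3.3.** If (3.2) fails, then $Z_{N,1}(2)-Z_{N,1}(1)\to\infty$ in probability, so no centring by constants makes $\Pi_NW$ converge. If (3.2) holds, then the limits
$$X_i(t)=\lim_{N\to\infty}\Big[Z_{N,i}(t)+\sum_{k\le N}\log\theta_k\Big],\qquad i\ge1,$$
exist in probability, locally uniformly in $t>0$, and the following hold.

1. $X$ satisfies all the conclusions of Theorem 3.2. Its drift is $\lim_N\nabla\log\psi_\nu(Z_{N,\cdot}(t))$, coordinatewise in probability.
2. For every integrable function $G$ of finitely many rows of $Z(t)$, almost surely
$$E[G\mid\mathcal F_t]=E[G\mid X(t)]=\lim_{N\to\infty}\sigma_\nu^{Z_{N,\cdot}(t)}(G).$$
3. For every finitely supported complex $\lambda$, almost surely
$$E[e^{(\lambda,W(t))}\mid\mathcal F_t]=\lim_{N\to\infty}\frac{\psi_{\nu+\lambda}(Z_{N,\cdot}(t))}{\psi_\nu(Z_{N,\cdot}(t))},$$
and this limit is a function of $X(t)$.

Here $\nu$ and $\lambda$ are truncated to their first $N$ entries.

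We do not obtain an infinite-rank version of the explicit density in Theorem 2.1(4). Also, $b(t,\cdot)$ is determined only almost everywhere for the law of $X(t)$, so nothing is claimed about arbitrary starting points.

## 4. The partition function and its scaling limits

Take $J=\{1\}$ in (3.1) and remove the boundedness of $G$ by truncation. We find that the $n$ numbers $S^N_1(s),\dots,S^N_n(s)$ predict $\log Z^N_{s+\tau}$ as well as the entire history of $\mathcal TW$ does, up to a mean square error $\tau/n$.

Theorem 3.3 gives one family of local limits with $\beta_m=1$. Another is the KPZ line ensemble at time $T$ [3, 12], for which $t_m=\sqrt{TN}$ and all drifts equal $-\sqrt{N/T}-\frac12$.

Letting $\beta_m\to\infty$ with $N$ fixed gives noncolliding Brownian motions [13, Section 6]. By a diagonal argument, all their edge and bulk limits are local limits. Theorem 3.2(1) therefore applies to them without any use of correlation kernels.

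## 5. Toda bridges

Fix $\beta>0$, indices $p\le q$, a time interval $[\alpha,\omega]$, and end points $X_i(\alpha),X_i(\omega)$ for $p\le i\le q$. Fix also a ceiling $X_{p-1}$, continuous or identically $+\infty$, and a floor $X_{q+1}$, continuous or identically $-\infty$. Put
$$a_i=\beta^2e^{\beta(X_{i+1}-X_i)}.$$
The *Toda bridge* is the law of independent Brownian bridges reweighted by $\exp(-\sum_{i=p-1}^q\int a_i\,dt)$. It has the *Gibbs property*: given the values outside a box $J\times(s,L)$, the values inside form a Toda bridge.

We also allow a bridge to be *pinned*, that is, conditioned on some of the values $X_j(s)$ at one time $s$. Its *data* are the end points, ceiling, floor and pinned values.

To discretize, take a partition of $[\alpha,\omega]$ containing $s$ and replace the integrals by Riemann sums. As the mesh tends to zero, the laws converge in total variation by bounded convergence. The free values at the partition points have a density $e^{-\mathcal S}$, where $\mathcal S$ is a sum of smooth convex functions of differences of neighbouring values.

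The first lemma is a two-sided form of the monotone coupling in [3]. The proof uses the coupling of Langevin dynamics familiar from gradient fields [7].

**Lemma 5.1.** Let $\ell,\ell'$ be nonnegative concave functions on $[\alpha,\omega]$. Let $X,X'$ be two bridges, possibly pinned, which differ only in their data. If the data satisfy $-\ell'\le X'-X\le\ell$, then there is a coupling in which all the curves satisfy these inequalities.

*Proof.* For the two discretized laws, run $dx=-\nabla\mathcal S(x)\,du+\sqrt2\,dw$ with the same noise and the same initial free values. At each free site $v$, the difference $\delta$ satisfies
$$\dot\delta_v=\sum_{v'\sim v}c_{vv'}(\delta_{v'}-\delta_v).$$
Here $c_{vv'}\ge0$ by convexity, and $c_{vv'}=1/|t-t'|$ for neighbours on the same curve. Concavity gives $\sum_{v'}c_{vv'}(\ell_{v'}-\ell_v)\le0$, and likewise for $\ell'$. By the maximum principle, $-\ell'\le\delta\le\ell$ for all $u$.

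A subsequential limit as $u\to\infty$ couples the two equilibrium laws. Fill in between partition points with common Brownian bridges, which preserves the inequalities by concavity, and let the mesh tend to zero. ∎

The same proof, with $\ell,\ell'$ constant, applies to $\sigma^x_\nu$ with data $x$.

The use of log-concavity for these processes is due to Wu [19]. Write $\|h\|^2=\sum_i\int\dot h_i^2\,dt$.

**Lemma 5.2.** Consider a bridge, possibly pinned.

(a) Let $F$ be Lipschitz, with $|F(X+h)-F(X)|\le c\|h\|$ for all $h$ vanishing at the end points and pinned points. Then $\operatorname{Var}F\le c^2$.

(b) If $\beta=1$ and $A=\int_u^va_i\,dt$, then $\operatorname{Var}A\le EA$.

*Proof.* The Brascamp–Lieb inequality [1] states that $\operatorname{Var}F\le E(\nabla F,(\mathcal S'')^{-1}\nabla F)$ for a density $e^{-\mathcal S}$ with $\mathcal S''>0$. For polygonal $h$, with integrals read as Riemann sums,
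$$(h,\mathcal S''h)=\|h\|^2+\beta^2\sum_i\int a_i(h_{i+1}-h_i)^2\,dt.$$
For (a), use the first term and evaluate $F$ on the polygonal interpolation. For (b), Cauchy–Schwarz gives $(\nabla A,h)^2\le A\,(h,\mathcal S''h)$. Now let the mesh tend to zero, using dominated convergence under the Brownian bridge measure. ∎

The densities $e^{-\mathcal S}$ are log-concave and log-supermodular, and both properties pass to marginals [1, 9]. A weak limit of log-concave laws is log-concave and the moments converge. If the limit has a density, the densities converge too [5], so log-supermodularity is preserved. For a log-supermodular density, the FKG inequality holds: increasing functions are positively correlated. Moreover, their conditional expectations given some of the coordinates are increasing [9].

An *ensemble* is a process on $\mathbb I\times I$ which is a limit in law of unpinned Toda bridges, in the sense of Section 3. If $\mathbb I$ has a first index we require the ceilings to be $+\infty$, and if it has a last index we require the floors to be $-\infty$. The ensemble is *standard* if all these bridges have $\beta=1$. Standard ensembles have the Gibbs property, because bridges depend continuously on their data by Lemma 5.1.

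By Lemma 5.2(a) and log-concavity, the centred process $\hat X=X-EX$ of any ensemble satisfies Wu's estimate
$$\|\hat X_i(t)-\hat X_i(t')\|_p\le C_p|t-t'|^{1/2},\qquad p<\infty.\tag{5.1}$$

**Lemma 5.3.** $\mathcal TW$ is a standard ensemble. Every local limit is an ensemble, and is standard if $\beta_m=1$.

*Proof.* By Theorem 2.1(1), $X=\mathcal TW$ is a Doob transform of Brownian motion killed at rate $\sum_ie^{x_{i+1}-x_i}$. So, given $X(\delta)$ and $X(L)$, it is a Toda bridge on $[\delta,L]$.

Let $W^0(t)=W(t)-\nu t$, and let $x$ be the image of the path $t\mapsto\nu t$ under $\mathcal T$. Each $\mathcal T_i$ is Lipschitz, so
$$|X(t)-x(t)|\le C_N\sup_{r\le t}|W^0(r)|.\tag{5.2}$$
By Lemma 5.1, $X$ can be coupled with the bridge from $x(\delta)$ to $x(L)$ so that their distance at time $r$ is at most
$$C_N\Big(\sup_{[0,\delta]}|W^0|+\frac rL\sup_{[0,L]}|W^0|\Big).$$
This tends to zero as $\delta\to0$ and $L\to\infty$. The second assertion follows by Brownian scaling and a diagonal argument. ∎

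## 6. Proof of Theorem 3.1

We first record how prediction bounds pass to limits.

**Lemma 6.1.** Let $(G^m,U^m,Y^m)$ converge in law to $(G,U,Y)$, where the $G^m$ are uniformly bounded, $U^m\in\mathbb R^d$, and $Y^m$ takes values in a Polish space. Suppose that $E[G^m\mid U^m]=\gamma^m(U^m)$, with $\gamma^m$ uniformly bounded and 1-Lipschitz. Then every subsequence has a further subsequence along which $\gamma^m$ converges locally uniformly. Any such limit $\gamma$ satisfies $E[G\mid U]=\gamma(U)$ and
$$\|E[G\mid U,Y]-\gamma(U)\|_2\le\limsup_m\|E[G^m\mid U^m,Y^m]-\gamma^m(U^m)\|_2 .$$

*Proof.* The subsequence exists by Arzelà–Ascoli. For bounded continuous $f$, pass to the limit in $E[(G^m-\gamma^m(U^m))f(U^m,Y^m)]$ and in $\|f(U^m,Y^m)\|_2$. Such $f$ are dense in $L^2$. ∎

**Proposition 6.2.** Let $X$ be an ensemble.

(a) For any observable $G$, finite set $J'$ and time $s$, $E[G\mid X_{J'}(s)]$ is a 1-Lipschitz function of $X_{J'}(s)$.

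(b) Let $G$ be an observable on $J\times[s,s+\tau]$, and let $L>s+\tau$. Let $\mathcal G_n$ be generated by the values of $X$ outside $J_n\times(s,L)$. Then
$$\|E[G\mid\mathcal G_n]-E[G\mid X_{J_n}(s)]\|_2\le\sqrt{\frac\tau{n+1}}+\frac\tau{\sqrt{L-s}}.\tag{6.1}$$

(c) If $G$ is an observable on $J\times[s-\tau,s]$, then
$$\|E[G\mid X(s)]-E[G\mid X_{J_n}(s)]\|_2\le\sqrt{\frac{\tau}{n+1}}.$$

*Proof.* By Lemma 6.1, applied to finitely many conditioning variables at a time, it suffices to treat a bridge. Part (a) is then Lemma 5.1.

For (b), we average $n+1$ predictors of $G$ which depend on different curves. Put
$$g_0=G,\qquad g_k=E[G\mid\mathcal G_{k-1}]\quad(1\le k\le n),\qquad \bar g=\frac1{n+1}\sum_{k=0}^ng_k.$$
By the Gibbs property, $g_k$ for $k\ge1$ is a function of $X_{J_{k-1}}(s)$, $X_{J_{k-1}}(L)$ and the curves with index in $J_k\setminus J_{k-1}$.

Let $h$ satisfy $h_i(s)=0$ for $i\in J_n$. Let $\eta_k$ be the norm of $(h_i)_{i\in J_k\setminus J_{k-1}}$, where $J_{-1}=\emptyset$. When $X$ is replaced by $X+h$, the data of $g_k$ at time $r$ move by at most
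$$\ell(r)=\eta_k\sqrt{r-s}+\|h\|\frac{r-s}{\sqrt{L-s}}.$$
This function is concave, so by Lemma 5.1 $g_k$ changes by at most $\ell(s+\tau)$. The same bound holds directly for $g_0$.

Since $\sum_k\eta_k\le\sqrt{n+1}\,\|h\|$, the average $\bar g$ changes by at most $c\|h\|$, where $c$ is the right side of (6.1). Lemma 5.2(a) gives
$$\operatorname{Var}(\bar g\mid X_{J_n}(s))\le c^2.$$
Now $E[\bar g\mid\mathcal G_n]=E[G\mid\mathcal G_n]$, and $X_{J_n}(s)$ is $\mathcal G_n$-measurable. So (6.1) follows from Jensen's inequality.

If $L$ is the final time of the bridge, then $h(L)=0$ and the second term of $\ell$ is not needed. The time reversal of this case gives (c). ∎

Since $\mathcal F_s\subset\mathcal G_n$, letting $L\to\infty$ in (6.1) proves (3.1) for every ensemble.

**The lower bound.** Take $\nu=0$ and $N=2n+2$, so that $J_n=\{1,\dots,N/2\}$. By (2.1) and the hook length formula, the image of the zero path under $\mathcal T$ is
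$$x_k(t)=\log\frac{(k-1)!\,t^{N-2k+1}}{(N-k)!}.$$
It satisfies $e^{x_{k+1}-x_k}=k(N-k)/t^2$ and $\ddot x_k=e^{x_k-x_{k-1}}-e^{x_{k+1}-x_k}$.

Let $Y^\varepsilon(t)=\varepsilon^{-1}(X-x)(\varepsilon^2t)$. By the Cameron–Martin formula, its bridges are Brownian bridges reweighted by
$$\exp\Big(-\int\sum_k\frac{k(N-k)}{t^2}\,\frac{e^{\varepsilon d_k}-1-\varepsilon d_k}{\varepsilon^2}\,dt\Big),\qquad d_k=Y^\varepsilon_{k+1}-Y^\varepsilon_k.$$
By (5.2), the approximation by bridges in Lemma 5.3 is uniform in $\varepsilon$. Hence, as $\varepsilon\to0$, $Y^\varepsilon$ converges in law to a centred Gaussian process $Y$. Its covariance is the Dirichlet Green function of $-\partial_t^2+Q/t^2$ on $(0,\infty)$, where
$$(y,Qy)=\sum_kk(N-k)(y_{k+1}-y_k)^2.$$

The matrix $Q$ preserves polynomials in $k$ of degree at most $p$. Its eigenvector of degree $p$ has eigenvalue $p(p+1)$. So $\Lambda=\sqrt{Q+1/4}-1/2$ has eigenvalues $0,\dots,N-1$, and
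$$\operatorname{Cov}(Y(s),Y(t))=(2\Lambda+1)^{-1}s^{\Lambda+1}t^{-\Lambda},\qquad s\le t.$$
In particular $E[Y(8)\mid Y(1)]=8^{-\Lambda}Y(1)$. For any $v\neq0$ vanishing on $J_n$, the Gaussian conditioning formula gives
$$\operatorname{Var}\big((8^{-\Lambda}Y(1))_1\mid Y_{J_n}(1)\big)\ge\frac{(8^{-\Lambda}v)_1^2}{(v,(2\Lambda+1)v)}.\tag{6.2}$$

Let $z_k=(2k-N-1)/(N-1)$ and $v=\max(z,0)$, so that $v\ge(z+z^2)/2$. The average $\mu_2$ of the $z_k^2$ lies in $[1/3,1]$. We have $\Lambda z=z$ and $\Lambda(z^2-\mu_2)=2(z^2-\mu_2)$. The matrix $8^{-\Lambda}$ has nonnegative entries, being subordinate to the Markov semigroup $e^{-tQ}$. Therefore
$$(8^{-\Lambda}v)_1\ge\tfrac12\big(\tfrac13-\tfrac18\big)>\tfrac1{10}.$$
Also $(v,(2\Lambda+1)v)\le(v,(Q+1)v)\le3N$. So (6.2) is at least $1/(600(n+1))$, which exceeds $7/(5000(n+1))$.

Now let $G$ be $\varepsilon$ times a sufficiently high truncation of $Y_1^\varepsilon(8)$, with $s=\varepsilon^2$ and $\tau=7\varepsilon^2$. Lemma 6.1 gives the claimed lower bound for some small $\varepsilon$. ∎

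## 7. Proof of Theorem 3.2

**Part (1).** By a monotone class argument we may take $G$ to be an observable on $J\times[u,v]$. Let $M_s=E[G\mid\mathcal F_s]$. For $s\le u$ in $2^{-p}\mathbb Z\cap I$, write
$$E[G\mid X_{J_{4^p}}(s)]=\gamma_{p,s}(X(s)),$$
where $\gamma_{p,s}$ is 1-Lipschitz and depends only on the coordinates in $J_{4^p}$.

Fix $s_0\in I$. By (3.1), the sum of $E(M_s-\gamma_{p,s}(X(s)))^2$ over $s\in2^{-p}\mathbb Z\cap[s_0,u]$ is $O(2^{-p})$. So the largest of these differences tends to zero almost surely. By (5.1) and Kolmogorov's criterion, with times restricted to $[s_0,u]$,
$$E\max_{i\in J_{4^p}}\ \sup_{|t-t'|\le2^{-p}}|\hat X_i(t)-\hat X_i(t')|^{12}=O(4^p2^{-4p}).$$
So this maximum also tends to zero almost surely.

Let $[t]_p$ be the first point of $2^{-p}\mathbb Z$ strictly after $t$, and define
$$g(t,x)=\limsup_p\gamma_{p,[t]_p}\big(x-EX(t)+EX([t]_p)\big).$$
The two estimates show that, almost surely, $g(t,X(t))=\limsup_pM_{[t]_p}$ for all $t<u$ simultaneously. Finally, $M_{[\rho]_p}\to E[G\mid\mathcal F_{\rho+}]$ by optional stopping and reversed martingale convergence.

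**Part (2).** Let $G$ be an observable on $J\times[t-\tau,t]$. By hypothesis,
$$E[G(X^m)\mid X^m(t),Y^m]=E[G(X^m)\mid X^m(t)].$$
By Proposition 6.2(c) and Lemma 6.1, $E[G\mid X(t),Y]$ is within $\sqrt{\tau/(n+1)}$ in $L^2$ of a function of $X(t)$. Let $n\to\infty$.

**Part (3).** From now on $X$ is standard. Set $a_i=0$ unless both $i$ and $i+1$ lie in $\mathbb I$, and define
$$\xi_k(t)=X_k(t+1)-X_k(t)+\int_0^1(1-r)(a_k-a_{k-1})(t+r)\,dr.$$

A tight family of nonnegative variables with $\operatorname{Var}A\le EA$ is bounded in $L^2$. Hence Lemma 5.2(b) extends to standard ensembles. It follows that $\xi_k(t)$ is bounded in $L^2$, locally in $t$ and along any convergent sequence of standard ensembles.

Let $\mathcal G$ be generated by the values outside a box $J\times(s,L)$ with $k\in J$. For $\varphi\in C_c^\infty(s,L)$, apply the Cameron–Martin formula to the shift $X_k\mapsto X_k+\varepsilon\varphi$ and differentiate at $\varepsilon=0$. This gives
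$$E\Big[\int\ddot\varphi X_k\,dt+\int\varphi\,(a_k-a_{k-1})\,dt\ \Big|\ \mathcal G\Big]=0.\tag{7.1}$$
Integration by parts of this kind is used by Dauvergne and Syed [6].

For $C\in\mathcal G$, the function $y(t)=E[X_k(t);C]$ therefore satisfies $y''=E[a_{k-1}-a_k;C]$ on $(s,L)$. Taylor's formula gives $y'(t)=E[\xi_k(t);C]$, so
$$E\Big[X_k(t)-X_k(s)-\int_s^t\xi_k(r)\,dr\ \Big|\ \mathcal G\Big]=0,\qquad s\le t<L-1.\tag{7.2}$$

Choose jointly Borel functions $b_k$ with $b_k(t,X(t))=E[\xi_k(t)\mid X(t)]$. By part (1) this equals $E[\xi_k(t)\mid\mathcal F_t]$. By (7.2), $dB_k=dX_k-b_k\,dt$ defines continuous martingales. Their covariations are $\delta_{jk}\,dt$ by the Gibbs property, so they are independent Brownian motions.

For $\mathcal TW$, time homogeneity lets us take $b_k$ independent of $t$. Uniqueness of the semimartingale decomposition then gives $b_k=\partial_k\log\psi_\nu$ almost everywhere.

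It remains to prove convergence of the drifts. By tightness and uniform integrability, $\xi_k(t)$ can be approximated in $L^1$, uniformly in $m$, by a multiple of an observable $G$. By (3.1), $E[G(X^m)\mid X^m(t)]$ is approximated uniformly in $m$ by $E[G(X^m)\mid X^m_{J_n}(t)]$. By Lemma 6.1 the latter converges to $E[G\mid X_{J_n}(t)]$, in law jointly with $X^m$, and in probability if $X^m$ does.

**Part (4).** We show that the remainder in the iterated martingale representation tends to zero. This criterion goes back to Veretennikov and Krylov [18].

Put $\tau=u-s$. Take finite intervals $J^K\uparrow\mathbb I$ and times $L_K\uparrow\infty$ with $L_K>u+1$. For $t\in[s,u]$, let $\mathcal G^K_t$ be generated by the values outside $J^K\times(t,L_K)$. These filtrations decrease with $K$ and contain $(\mathcal F_t)$. Applying (6.1) to observables after time $t$ shows that, up to null sets,
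$$\bigcap_K\mathcal G^K_t=\mathcal F_t.\tag{7.3}$$

*The finite systems.* Given $\mathcal G_s^K$, the curves $X_{J^K}$ form a Toda bridge. On $[s,u]$ they solve
$$dX=dB^K+\nabla\log h^K(t,X)\,dt,$$
where $h^K$ is the Feynman–Kac kernel to the final point. By Prékopa's theorem [1], $h^K$ is log-concave in space. The drift is thus locally Lipschitz and monotone, and the solution is strong.

Adding $h$ to $B^K$ changes the solution by a function $\delta$ with $\frac d{dt}|\delta|\le|\dot h|$, in Euclidean norm. So an observable $G$ on $J^K\times[s,u]$ changes by at most $\sqrt\tau\|h\|$. Its Wiener chaos components with respect to $B^K$, given $\mathcal G^K_s$, therefore satisfy $\sum_rr\|G_r\|_2^2\le\tau$.

For $F\in L^2$, define $D^KF$ by the martingale representation
$$E[F\mid\mathcal G_u^K]=E[F\mid\mathcal G^K_s]+\sum_{j\in J^K}\int_s^uD^K_{j,t}F\,dB^K_j(t),\tag{7.4}$$
with $D_{j,t}^KF=0$ for $j\notin J^K$. Then $D^K$ is a contraction from $L^2(\Omega)$ to $L^2(\Omega\times\mathbb I\times[s,u])$, and can be iterated. We obtain
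$$\|(D^K)^rG\|_2^2=\sum_{r'\ge r}\|G_{r'}\|_2^2\le\tau/r.\tag{7.5}$$

*Passage to the limit.* We claim that $D^K$ converges strongly to an operator $D$, and that
$$E[F\mid\mathcal F_u]=E[F\mid\mathcal F_s]+\sum_j\int_s^uD_{j,t}F\,dB_j(t).\tag{7.6}$$
If $F$ is orthogonal to $L^2(\mathcal F_u)$, then $D^KF\to0$ by (7.3). Bounded $\mathcal F_s$-measurable factors commute with $D^K$. So by density we may take $F$ to be a smooth increasing observable depending on finitely many times in $(s,u]$.

By Itô's formula, $D^K_{j,t}F=\partial_jg^K(X(t))$ for all but finitely many $t$. Here $g^K(x)$ is the mean of $F$ when the box $J^K\times(t,L_K)$ is resampled from the initial point $x$. By Lemma 5.1,
$$\partial_jg^K\ge0,\qquad\sum_j\partial_jg^K\le1.$$
Now $g^{K+1}$ is an average of $g^K$ over the remaining data of the smaller box. Raising $x_j$ raises these data stochastically, and $g^K$ is increasing in them. Hence
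$$D^{K+1}_{j,t}F\ge E[D^K_{j,t}F\mid\mathcal G^{K+1}_t].$$

Thus $D^K_{j,t}F$ is a bounded reversed supermartingale in $K$. It converges almost surely to a limit $D_{j,t}F$, which is $\mathcal F_t$-measurable by (7.3). Its expectation increases with $K$, so
$$E|D^K_{j,t}F-D_{j,t}F|^2\le2E\,D_{j,t}F,\qquad\sum_jE\,D_{j,t}F\le1.$$
Dominated convergence gives $D^KF\to DF$ in $L^2$.

In (7.4) we may therefore replace $D^KF$ by a predictable version of $DF$, restricted to finitely many $j$, with small $L^2$ error. For each such $j$, (7.2) gives
$$\int_s^uD_{j,t}F\,(dB_j^K-dB_j)=\int_s^uD_{j,t}F\,\big(E[\xi_j(t)\mid\mathcal F_t]-E[\xi_j(t)\mid\mathcal G^K_t]\big)\,dt.$$
This tends to zero in $L^1$ by (7.3), which proves (7.6).

*Conclusion.* Products of strongly convergent contractions converge strongly. So (7.5) gives $\|D^rG\|_2^2\le\tau/r$ for every observable $G$ on a set $J\times[s,u]$.

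Iterating (7.6) writes $G$ as a sum of multiple integrals against $B$ with $\mathcal F_s$-measurable integrands, plus a remainder of norm $\|D^rG\|_2$. Hence $G$ is measurable with respect to $\mathcal F_s$ and the increments of $B$ on $[s,u]$. By the Markov property, $G$ and these increments are jointly independent of $\mathcal F_s$ given $X(s)$. So $\mathcal F_s$ may be replaced by $X(s)$. ∎

**Remark 7.1.** A process on $\mathbb I\times I$ with the Gibbs property for $\beta=1$ and trivial tail field is a standard ensemble, by reversed martingale convergence. So parts (1) and (4), and the equation in part (3), hold for every extremal Gibbs state.

## 8. Proof of Theorem 3.3

Write $W(t)=W^0(t)+\nu t$. Let $w^N_n(t)$ be the value of the integral in (2.1) for the path $r\mapsto\nu r$, and let $\pi^N$ be the corresponding probability measure on $\phi$. Then
$$S^N_n(t)=\log w^N_n(t)+\log\int e^{\mathcal E_{W^0}(\phi)}\pi^N(d\phi).\tag{8.1}$$
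Each $\mathcal E_{W^0}(\phi)$ is centred Gaussian with variance $nt$. So the last term is tight, by Markov's inequality from above and Jensen's from below.

Let $\kappa_r(l,j)$ be the convolution on the half-line of $e^{\nu_jr},\dots,e^{\nu_lr}$, with $\kappa_r(l,j)=0$ if $j>l$. This is the weight of a single path from level $l$ to level $j$ in time $r$.

**Necessity of (3.2).** The function $w_1^N(r)=\kappa_r(N,1)$ is log-concave. Suppose that $(\log w_1^N)'(2)\le\mu-1$ for some $\mu$ and infinitely many $N$. For these $N$, $e^{-\mu r}w_1^N(r)$ is integrable, and after normalization it has mean at most 3. This says that $\mu>\nu_k$ for $k\le N$ and $\sum_{k\le N}(\mu-\nu_k)^{-1}\le3$, so (3.2) holds.

If (3.2) fails, it follows that $(\log w_1^N)'\to\infty$ uniformly on $[1,2]$. The first assertion now follows from (8.1).

**Convergence.** Assume (3.2). Subtracting $\mu$ from every drift subtracts $\mu t$ from every $Z_{k,i}$, so we may take $\mu=0$.

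Let $f_j^N$ be the density of a sum of independent exponential variables with rates $\theta_j,\dots,\theta_N$, and put $u_j^N=\theta_1\cdots\theta_{j-1}f_j^N$. We have $\kappa_r(l-1,j)=(\partial_r+\theta_l)\kappa_r(l,j)$. By the Karlin–McGregor formula and row operations, the weight of $n$ disjoint paths from the levels $N-n+1,\dots,N$ to the levels $j_1<\dots<j_n$ at time $r$ is
$$(\theta_1\cdots\theta_N)^{-n}\,\big|\det[\partial_r^{a-1}u^N_{j_b}(r)]_{a,b\le n}\big|.\tag{8.2}$$
By Fourier inversion, $f_j^N$ converges with all derivatives to a smooth density $f_j$ on $\mathbb R$. Hence $(\theta_1\cdots\theta_N)^nw_n^N(t)$ has a limit $w_n(t)$. Up to a nonzero constant, it is the absolute value of the Wronskian of $f_1,\dots,f_n$.

This limit is positive. Otherwise take the least $n$ with $w_n(t)=0$ for some $t>0$. Paths may wait at their final levels, so $w_n$ vanishes on $(0,t]$. Since $w_{n-1}>0$, with $w_0=1$, the functions $f_1,\dots,f_n$ are linearly dependent there. As $f_{j+1}=(1+\partial/\theta_j)f_j$, the function $f_1$ solves a nontrivial linear equation with constant coefficients on $(0,t]$. It vanishes to infinite order at 0, so it vanishes on $[0,t]$. This is impossible, because the sum of the exponential variables is less than $t$ with positive probability.

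Next fix $\varepsilon\in(0,t)$. Invert the Laplace transform of $f^N_j$ along the rays $\arg z=\pm3\pi/4$, on which $|1+z/\theta|^{-1}\le e^{C|z|/\theta}$. Since $\sum_{l\ge j}\theta_l^{-1}\to0$, each derivative of $f_j^N$ at $\varepsilon$ is bounded uniformly in $N$ and large $j$. For each fixed $j$ it is bounded by convergence. Also $\kappa_{t-\varepsilon}(j,a)\le C/(\theta_1\cdots\theta_j)$ for $a\le n$.

By (8.2), the probabilities $\pi^N(\phi(\varepsilon)=\{j_1,\dots,j_n\})$ therefore converge and are dominated by the summable function $C\prod_b\theta_{j_b}^{-1}$. Given $\phi(\varepsilon)$, the law of the later part of $\phi$ does not depend on $N$. So for large $N,N'$ we can couple $\pi^N$ and $\pi^{N'}$ so that the paths agree on $[\varepsilon,t]$ with probability close to one.

The norm $\|e^{\mathcal E_{W^0}(\phi)}-e^{\mathcal E_{W^0}(\phi')}\|_2$ is $O(\sqrt\varepsilon)$ when the paths agree there, and is bounded in any case. Hence the integral in (8.1) is Cauchy in $L^2$. Its logarithm is tight, so it converges in probability. This proves convergence at each fixed $t$.

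The means converge by log-concavity. Summing (7.1) over $k\le n$ shows that $ES_n^N(t)$ is concave in $t$, so the means converge locally uniformly. Together with (5.1), this gives locally uniform convergence in probability. Thus $X$ is a local limit, and part (1) follows from Theorem 3.2.

**The conditional laws.** Fix $t$, and put
$$R=\sum_{n<i\le N}Z_{N,i}(t)=\sum_{j\le N}W_j(t)-S^N_n(t).$$
By (2.1), the Malliavin derivative of $R$ at level $j$ and time $r$ is the probability, under the polymer measure, that level $j$ is vacant at time $r$. In particular $\partial_{\nu_j}ER\ge0$. Let $\Psi=\Gamma'/\Gamma$.

**Lemma 8.1.** If $\nu_1\ge\dots\ge\nu_N$, $q\le n<N$ and $\nu_q>\nu_{n+1}$, then
$$\sum_{j\le q}\partial_{\nu_j}ER\le\sum_{i\le q}\ \sum_{n<k\le N}\Psi'(\nu_i-\nu_k).$$

*Proof.* By continuity we may assume that the drifts are distinct. The left side is the expectation of the polymer average of $\mathcal V$, the total vacant time on the levels $1,\dots,q$. This is the sum of the times of the jumps from level $q+1$ to level $q$, so it is increasing in the jump times.

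After division by $e^{W_1(t)+\dots+W_n(t)}$, the polymer weight is a product with one factor $e^{W_l(r)-W_{l-1}(r)}$ for each jump from level $l$ at time $r$. It is supported on a sublattice, with the further constraint that all jumps occur before $t$. Without that constraint, its total mass is
$$\mathcal N=\lim_{t\to\infty}\exp\sum_{i\le n}\big(Z_{N,i}(t)-W_i(t)\big)<\infty.$$
The constraint is a decreasing event, so by FKG removing it increases the average of $\mathcal V$. The unconstrained average is $-\sum_{j\le q}\partial_{\nu_j}\log\mathcal N$.

The law of $\mathcal N$ is known (compare [2, 14]), and can be read from Theorem 2.1(2). Under $\sigma_\nu^x$, the variables $e^{T_{k-1,i}-T_{k,i}}$, $i<k$, are independent Gamma$(\nu_i-\nu_k)$ variables reweighted by $\exp(-\sum e^{T_{k+1,i+1}-T_{k,i}})$. As $t\to\infty$, each $Z_{N,i}-W_i$ converges, so the gaps of $Z_{N,\cdot}$ diverge and this weight tends to 1.

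Since $\sum_{i\le n}W_i=\sum_{i\le n}Z_{n,i}$, it follows that $1/\mathcal N$ is distributed as the product of these gamma variables over $i\le n<k$. Thus
$$E\log\mathcal N=-\sum_{i\le n<k}\Psi(\nu_i-\nu_k).$$
We may differentiate under the expectation because $\log\mathcal N$ is convex in $\nu$. ∎

By Theorem 2.1(4), $ER$ is symmetric in $\nu_1,\dots,\nu_N$. Under (3.2) we have $\nu_k\to-\infty$, so $\nu_1,\dots,\nu_q$ are among the $q'$ largest drifts, for some $q'$ independent of $N$. Apply the lemma to the sorted drifts with $q'$ in place of $q$. Since $\Psi'(x)\sim1/x$, condition (3.2) gives
$$\delta_n:=\sup_{N>n}\ \sum_{j\le q}\partial_{\nu_j}ER\longrightarrow0\qquad(n\to\infty).\tag{8.3}$$

Now let $G$ be an integrable function of the first $q$ rows of $Z(t)$, and put $g_N(x)=\sigma^x_\nu(G)$ for $N\ge q$. By Theorem 2.1(2),
$$g_N(Z_{N,\cdot}(t))=E[G\mid\Pi_NW(r),\,r\le t],$$
where $\Pi_NW$ includes the unchanged coordinates $W_j$, $j>N$. These $\sigma$-fields decrease with $N$ and contain $\mathcal F_t$ up to null sets. So $g_N(Z_{N,\cdot}(t))$ converges almost surely and in $L^1$. Part (2) follows once we show that the limit is a function of $X(t)$.

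By linearity and density, we may assume that $G$ is bounded, increasing and 1-Lipschitz. Then so is $g_N$, by Lemma 5.1 applied to $\sigma^x_\nu$. Let $U=(Z_{N,i}(t))_{i\le n}$. The density of $Z_{N,\cdot}(t)$ is log-supermodular by Section 5, and both $g_N$ and $R-g_N$ are increasing in the coordinates beyond the $n$th. Two applications of FKG give
$$E\operatorname{Var}(g_N\mid U)\le E\operatorname{Cov}(g_N,R\mid U)\le\operatorname{Cov}(g_N,R)=\operatorname{Cov}(G,R).$$

By (2.1), the Malliavin derivative of $G$ is bounded by 1 in absolute value and vanishes on the levels $j>q$. That of $R$ is nonnegative. The Clark–Ocone formula therefore gives
$$\operatorname{Cov}(G,R)\le\sum_{j\le q}\partial_{\nu_j}ER\le\delta_n.$$

Thus $g_N(Z_{N,\cdot}(t))$ is within $\sqrt{\delta_n}$ in $L^2$ of $E[g_N\mid U]=E[G\mid U]$. By Proposition 6.2(a), this is a 1-Lipschitz function of $U$. By Lemma 6.1, applied after centring $U$, it converges to $E[G\mid X_1(t),\dots,X_n(t)]$ as $N\to\infty$. Letting $n\to\infty$ and using (8.3) proves part (2).

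Part (3) is the case $G=e^{(\lambda,W(t))}$, since $W_k=\sum_iZ_{k,i}-\sum_iZ_{k-1,i}$. ∎

## References

[1] H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22 (1976).

[2] R. Chhaibi. Littelmann path model for geometric crystals, Whittaker functions on Lie groups and Brownian motion. arXiv:1302.0902.

[3] I. Corwin and A. Hammond. KPZ line ensemble. *Probab. Theory Related Fields* 166 (2016).

[4] I. Corwin, N. O'Connell, T. Seppäläinen and N. Zygouras. Tropical combinatorics and Whittaker functions. *Duke Math. J.* 163 (2014).

[5] M. Cule and R. Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. *Electron. J. Stat.* 4 (2010).

[6] D. Dauvergne and F. Syed. Bulk heights of the KPZ line ensemble. arXiv:2602.06876.

[7] T. Funaki and H. Spohn. Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model. *Comm. Math. Phys.* 185 (1997).

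[8] R. B. Israel. Some examples concerning the global Markov property. *Comm. Math. Phys.* 105 (1986).

[9] S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities I. *J. Multivariate Anal.* 10 (1980).

[10] M. Katori and H. Tanemura. Markov property of determinantal processes with extended sine, Airy, and Bessel kernels. *Markov Process. Related Fields* 17 (2011).

[11] C. H. Lun and J. Warren. Continuity and strict positivity of the multi-layer extension of the stochastic heat equation. *Electron. J. Probab.* 25 (2020).

[12] M. Nica. Intermediate disorder limits for multi-layer semi-discrete directed polymers. *Electron. J. Probab.* 26 (2021).

[13] N. O'Connell. Directed polymers and the quantum Toda lattice. *Ann. Probab.* 40 (2012), 437–458.

[14] N. O'Connell and M. Yor. Brownian analogues of Burke's theorem. *Stochastic Process. Appl.* 96 (2001).

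[15] H. Osada and H. Tanemura. Strong Markov property of determinantal processes with extended kernels. *Stochastic Process. Appl.* 126 (2016).

[16] H. Osada and H. Tanemura. Infinite-dimensional stochastic differential equations arising from Airy random point fields. arXiv:1408.0632.

[17] L.-C. Tsai. Infinite dimensional stochastic differential equations for Dyson's model. *Probab. Theory Related Fields* 166 (2016).

[18] A. Yu. Veretennikov and N. V. Krylov. On explicit formulas for solutions of stochastic equations. *Math. USSR Sb.* 29 (1976).

[19] X. Wu. Applications of optimal transport to Dyson Brownian motions and beyond. arXiv:2412.17389.
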